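\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate,algorithm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vv}{{\sf v}}
\newcommand{\cut}{{\sf cut}}
\newcommand{\cutval}{{\sf cutval}}
\newcommand{\vol}{{\sf vol}}
\newcommand{\dev}{{\sf dev}}
\newcommand{\opt}{{\sf OPT}}
\newcommand{\NEG}{{\sf NEG}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{sdp}[theorem]{SDP}
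\newtheorem{remark}[theorem]{Remark}

\title{Sparsest Cut with General Demands and \\ Directed Conductance in Polymatroidal Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sparsest cut and conductance in directed polymatroidal networks. Chekuri and Louis \cite{CL24} gave an $O(\sqrt{\log n})$-approximation for sparsest cut with \emph{product} demands, and an $O(\sqrt{\opt\log r})$ bound for \emph{symmetric} conductance, where $r$ is the maximum degree. We remove both restrictions.
First, we approximate sparsest cut with arbitrary demands on $k$ terminals within $O(\sqrt{\log k\log\log k})$. The ratio improves with the spectral gap of the demand graph and is $O(\sqrt{\log k})$ for product demands. The best earlier ratio in terms of $k$ was $O(\log k)$, even for undirected hypergraphs.
Second, we show that every $k$-point subset of $\ell_1$ has a random line embedding of distortion $O(\sqrt{\log k\log\log k})$, which is optimal up to the factor $\sqrt{\log\log k}$.
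Third, we prove a constructive Cheeger inequality that gives $O(\sqrt{\opt\log r})$ for directed conductance. It removes the $\log(1/\opt)$ term from the inequalities of Lau, Tung and Wang \cite{LTW23} for directed graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

Polymatroidal networks give a common model for cuts in edge-capacitated graphs, vertex-capacitated graphs and hypergraphs. The generality constrains the rounding: a relaxation has to be embedded into a \emph{line}, whereas for graphs an embedding into $\ell_1$ is enough. Chekuri, Kannan, Raja and Viswanath \cite{CKRV15} used line embeddings to get an $O(\log k)$-approximation for undirected sparsest cut with arbitrary demands. Chekuri and Louis \cite{CL24} used semidefinite programming to get $O(\sqrt{\log n})$, also in directed networks, but only for product demands. This paper shows that nearly the same ratio holds for all demands.

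\paragraph{Polymatroidal Networks:} A directed polymatroidal network is a digraph $G=(V,E)$ in which every vertex $v$ has a function $\rho_v^+$ on the subsets of its outgoing arcs $\delta^+(v)$ and a function $\rho_v^-$ on the subsets of its incoming arcs $\delta^-(v)$. These functions are monotone, submodular and zero on the empty set. They are given by value oracles whose answers have polynomial bit length. To pay for an arc set $F$, each arc is charged to its tail or to its head:
\[ \cut(F)=\min_{F'\subseteq F}\ \sum_{v\in V}\Big(\rho_v^+(F'\cap\delta^+(v))+\rho_v^-((F\setminus F')\cap\delta^-(v))\Big). \]
Following \cite{CL24}, a vertex set $S$ has value $\cutval(S)=\min\{\cut(\delta^+(S)),\cut(\delta^-(S))\}$.

\paragraph{Cut and Partitioning Problems:} Demands are numbers $D_{xy}\ge0$ on unordered pairs of distinct vertices. A vertex incident to a positive demand is a \emph{terminal}, and $T$ is the set of terminals.

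\begin{definition}[Sparsest cut]
For a set $S$ that separates some demand, let $\Phi(S)=\cutval(S)/\sum_{x\in S,y\notin S}D_{xy}$. Let $\Phi_G=\min_S\Phi(S)$.
\end{definition}

The problem of \cite{CL24} is the case of product demands, $D_{xy}=w_xw_y$.

\paragraph{Conductance:} Put $\deg_v=\rho_v^+(\delta^+(v))+\rho_v^-(\delta^-(v))$ and $\vol(S)=\sum_{v\in S}\deg_v$. When discussing conductance we assume that all degrees are positive.

\begin{definition}[Conductance]
For $\emptyset\ne S\subsetneq V$, let $\phi(S)=\cutval(S)/\min\{\vol(S),\vol(V\setminus S)\}$. Let $\phi_G=\min_S\phi(S)$.
\end{definition}

Symmetric conductance has $\cut(\delta^+(S))+\cut(\delta^-(S))$ in the numerator instead. It does not detect a cut that is cheap in only one direction.

\subsection{Our results}

Throughout, $n=|V|$ and $k=|T|$. Let $\gamma$ be the second smallest eigenvalue of the normalized Laplacian of the demand graph $(T,D)$, capped at $1$. Our main result is proved in Section~\ref{sec:sc}.

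\begin{restatable}{theorem}{thmmain}\label{thm:main}
For directed polymatroidal networks with arbitrary demands, $\Phi_G$ has a randomized polynomial time approximation algorithm with ratio
\[ O\Big(\sqrt{\log k\cdot\min\{\log\log k,\ \log(2/\gamma)\}}\Big). \]
\end{restatable}

\begin{remark}
Product demands have $\gamma=1$. Indeed, $\sum_{\{x,y\}}w_xw_y(f_x-f_y)^2=\min_c\sum_x w(V)w_x(f_x-c)^2$, and $x$ has demand degree at most $w(V)w_x$. So Theorem~\ref{thm:main} contains the sparsest cut theorem of \cite{CL24}.
\end{remark}

Section~\ref{sec:h} carries the theorem over to undirected networks and to hypergraphs. The rounding procedure also gives a geometric statement, proved in Appendix~\ref{app:l1}.

\begin{restatable}{theorem}{thmlone}\label{thm:l1}
For every $k$-point set $T\subset\ell_1$ there is a random $1$-Lipschitz map $h:T\to\R$ such that, for all $x,y\in T$,
\[ \E|h(x)-h(y)|=\Omega\big(\|x-y\|_1/\sqrt{\log k\log\log k}\big). \]
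\end{restatable}

By concentration of measure, the Hamming cube requires a loss of $\Omega(\sqrt{\log k})$.

Our last result concerns conductance. Say that $G$ has \emph{width} at most $r$ if each $\rho_v^\pm$ is a sum of normalized monotone submodular functions that each depend on at most $r$ arcs. The maximum degree is always such an $r$, and ordinary capacitated digraphs have width $1$. Section~\ref{sec:cond} defines an SDP value $\lambda_G$ and proves the following.

\begin{restatable}{theorem}{thmcond}\label{thm:cond}
A directed polymatroidal network of width at most $r$ satisfies
\[ \lambda_G/4\le\phi_G\le O\big(\sqrt{\lambda_G\log(2r)}\big). \]
A randomized polynomial time algorithm finds, with constant probability, a set $S$ with $\phi(S)=O(\sqrt{\phi_G\log(2r)})$.
\end{restatable}

\subsection{Discussion and Related Work}

\paragraph{Product demands.} The $O(\sqrt{\log n})$ ratio of Arora, Rao and Vazirani \cite{ARV09} was extended to digraphs \cite{ACMM05}, vertex cuts \cite{FHL08}, polymatroidal hypergraphs \cite{COT23} and polymatroidal networks \cite{CL24}. We do not improve the ratio for product demands. Doing so would improve on \cite{ARV09} for graphs, where a recent preprint \cite{OAI26} reports a nearly matching integrality gap for the standard SDP.

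\paragraph{General demands.} For undirected edge-capacitated graphs, Arora, Lee and Naor \cite{ALN08} obtained $O(\sqrt{\log k}\log\log k)$, and Chang, Naor and Ren \cite{CNR24} removed the $\log\log$ factor. Both results embed the SDP solution into Euclidean space. Going from there to a line can cost nearly another $\sqrt{\log k}$; see Matou\v{s}ek and Rabinovich \cite{MR01}, who introduced the notion of distortion in Theorem~\ref{thm:l1}, and the recent work \cite{SJ26}. This route therefore gives no more than Bourgain's $O(\log k)$ bound \cite{Bou85}, which underlies the general-demand results of \cite{FHL08,CKRV15,JS23}. For hypergraphs of rank $r$ it gives $O(\sqrt{\log k\log r}\log\log k)$ \cite{CLTZ18}, where \cite{CNR24} again saves the last factor. We know of no earlier $o(\log k)$ ratio for unbounded rank. We leave open whether our factor $\sqrt{\log\log k}$ is needed.

As in \cite{CL24}, our cuts are vertex bipartitions. For directed networks with general demands this differs from the arc-deletion problem of \cite{CKRV15}, about which we claim nothing. For undirected networks the two problems agree up to a factor of $2$.

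\paragraph{Techniques.} We add up one Lipschitz function for each window of distance scales, with random signs. The slope of the sum is typically the square root of its worst-case value, but a line embedding must bound every slope. For a distribution over cuts one can follow the slope across each cut separately, and stop using a cut once its slope is too large. Few cuts are ever stopped. We show that polynomially many lift-and-project constraints suffice to imitate this process.

These constraints are in the style of Lov\'asz and Schrijver \cite{LS91}. Generating only those that the rounding reads is an idea of Guruswami and Sinop \cite{GS12}, and we implement it by successive projections \cite{MS54}. Within a window we let local volume growth telescope over the scales, as in \cite{KLMN05,CNR24}, and we favor large clusters, as in prioritized embeddings \cite{EFN18}. Claim~\ref{claim:gauss} is a smooth substitute for the random zero sets of \cite{CNR24}. Its use of Gaussian concentration is related to the proof of the ARV theorem in \cite{Rot16}.

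\paragraph{Cheeger's inequalities.} The algorithm of \cite{CL24} handles symmetric conductance. Their inequality for $\phi_G$ involves a spectral quantity that is not known to be efficiently computable. For ordinary digraphs, Lau, Tung and Wang \cite{LTW23,LTW24} find a set of conductance $O(\sqrt{\phi_G\log(1/\phi_G)})$ using reweighted eigenvalues. Their bound for directed vertex expansion has a similar logarithmic term, and \cite{LTW23} leaves open whether it is necessary. Our $\lambda_G$ is the polymatroidal form of their relaxation, and Corollary~\ref{cor:ltw} removes both terms.

\section{Preliminaries and Background}

We follow the usual convention of treating convex programs as exactly solvable and of computing with real numbers. We may assume $\Phi_G,\phi_G>0$, since cuts of value zero can be found by deleting the arcs $e$ with $\cut(\{e\})=0$ and computing strong components.

\subsection{Continuous extensions, cuts and flows}

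The Lov\'asz extension of $\rho$ is $\hat\rho(a)=\int_0^\infty\rho(\{e:a_e\ge t\})\,dt$ for $a\ge0$. For our functions it is monotone, convex and positively homogeneous, and the greedy algorithm computes its values and subgradients \cite{Lov83}. For $\ell\in\R^E$ define
\[ N(\ell)=\min\Big\{\sum_{v}\big(\hat\rho_v^+(a)+\hat\rho_v^-(b)\big)\ :\ a,b\in\R^E_{\ge0},\ a+b\ge\ell\Big\}, \]
where $\hat\rho_v^\pm$ reads the coordinates in $\delta^\pm(v)$. Then $N$ is monotone, subadditive and positively homogeneous, and $N(\one_F)\le\cut(F)$. By LP duality (see \cite{CKRV15}),
\begin{equation}\label{eq:dual}
N(\ell)=\max\{\ip{A,\ell}\ :\ A\in\R^E_{\ge0},\ A(F)\le\rho_v^\pm(F)\text{ for all }v\text{ and }F\subseteq\delta^\pm(v)\}.
\end{equation}

For $f\in\R^V$ let $d_f(x,y)=|f_x-f_y|$, and let $\nabla f\in\R^E$ take the value $f_u-f_v$ on the arc $(u,v)$. The cut semimetric of $S$ is $d_S=d_{\one_S}$. We also view a semimetric $d$ as a vector on the arcs, and we write $D\cdot d=\sum_{\{x,y\}}D_{xy}d(x,y)$. Since $d_S\pm\nabla\one_S=2\cdot\one_{\delta^\pm(S)}$,
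\begin{equation}\label{eq:relax}
N(d_S+\nabla\omega)\le2\,\cutval(S)\qquad\text{for one of }\omega=\pm\one_S.
\end{equation}

\subsection{Line embeddings}

Let $\dev(h)=\min_c\sum_v\deg_v|h_v-c|$. The next lemma combines the threshold rounding of \cite{CKRV15} with the idea from \cite{LTW23} of sweeping two orderings. Its proof is in Appendix~\ref{app:line}.

\begin{lemma}\label{lem:line}
Let $h,\omega\in\R^V$. Among the threshold sets of $\omega+h$ and $\omega-h$ there are sets $S,S'$ with
\[ \Phi(S)\le\frac{N(d_h+\nabla\omega)}{D\cdot d_h}\qquad\text{and}\qquad\phi(S')\le\frac{N(d_h+\nabla\omega)}{\dev(h)}, \]
in each case provided that the denominator is positive.
\end{lemma}

A $1$-Lipschitz function $h$ on a subset $U$ of a semimetric space extends to a $1$-Lipschitz function on the whole space, by $x\mapsto\min_{z\in U}(h(z)+d(x,z))$. We write $\NEG$ for the convex cone of semimetrics $\mu$ on $T$ that have the form $\mu(x,y)=\|\vv_x-\vv_y\|^2$. We use two standard facts.

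\begin{fact}[\cite{Bar96,CKR04}]\label{fact:pad}
Given a semimetric on at most $k$ points and $\Delta>0$, one can efficiently sample a partition into parts of diameter at most $\Delta$ that cuts any given closed ball of radius $t$ with probability $O(t\log k/\Delta)$.
\end{fact}

\begin{fact}[Gaussian Poincar\'e inequality]\label{fact:poincare}
If $g$ is a standard Gaussian vector and $W$ is smooth and Lipschitz, then $\mathrm{Var}\,W(g)\le\E\|\nabla W(g)\|^2$, where $\nabla W$ is the usual gradient.
\end{fact}

\section{Sparsest Cut with General Demands}\label{sec:sc}

\thmmain*

From here on $k$ is only an upper bound on $|T|$, so we may assume that it exceeds a large absolute constant. The notation $o(1)$ refers to $k\to\infty$. Let $P=\lceil\log^4k\rceil$, and let $J$ be the least integer with $P^{4(J-1)}\ge k^3$. Then $J\log P=O(\log k)$.

\subsection{SDP Relaxation}

Our relaxation depends on a hierarchical clustering of the terminals.

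\begin{definition}
A \emph{hierarchy} $\cH$ consists of scales $\Delta_j=\Delta_0P^{-4j}$ with $\Delta_0\in\{P,P^3\}$, a nonempty set $U\subseteq T$, and successively finer partitions of $U$ at levels $j=0,\dots,J$, starting with $\{U\}$. The parts are called \emph{clusters} and form a tree of depth $J$. The children $C_1,C_2,\dots$ of a cluster $C$ are numbered by nonincreasing size, and each $C_i$ has a fixed \emph{center} $z_i\in C_i$.

Let $d$ be a semimetric and $s\in\{1,2\}$. We say that $\cH$ \emph{$s$-fits} $d$ if, for every $j$, the level-$j$ clusters have diameter at most $s\Delta_j$ and mutual distances at least $\Delta_j/(sP)$. A pair $x,y$ is \emph{$s$-captured} if, for some $j<J$, it lies inside a level-$j$ cluster and $\Delta_j/(sP^3)\le d(x,y)\le s\Delta_j/P$.
\end{definition}

The numbering of the children guarantees that
\begin{equation}\label{eq:rank} i\le|C|/|C_i|. \end{equation}

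\begin{lemma}\label{lem:hier}
Given a semimetric $d\le1$ on $T$, one can efficiently sample a hierarchy that $1$-fits $d$ and that $1$-captures each pair with $d(x,y)\ge k^{-3}$ with probability at least $1/3$.
\end{lemma}

\begin{proof}
Choose $\Delta_0\in\{P,P^3\}$ uniformly. For $j=1,\dots,J$ sample a partition from Fact~\ref{fact:pad} with $\Delta=\Delta_j$. Let $U$ consist of the points whose ball of radius $\Delta_j/P$ is not cut by the $j$th partition, for every $j$. (If there is none, let $U$ be a single point.) Level $j$ is the common refinement on $U$ of the first $j$ partitions.

Two points of $U$ at distance at most $\Delta_j/P$ share a level-$j$ cluster, so the hierarchy $1$-fits $d$. A point misses $U$ with probability $O(J\log k/P)=o(1)$. The intervals $[\Delta_j/P^3,\Delta_j/P]$ with $j<J$, taken over both choices of $\Delta_0$, cover $[k^{-3},1]$. Each pair in question is therefore captured with probability at least $1/2-o(1)$.
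\end{proof}

Fix a terminal $o$. A \emph{split} of $\mu\in\NEG$ at $z\in T$ is a decomposition $\mu=\mu^++\mu^-$ with $\mu^\pm\in\NEG$ such that
\begin{equation}\label{eq:split}
\mu(x,z)-\big(\mu^+(x,o)-\mu^-(x,o)\big)\quad\text{is the same for all }x\in T.
\end{equation}
If $\mu$ is a combination of cuts, one should think of $\mu^-$ as the cuts that separate $z$ from $o$.

\begin{definition}
Define a convex cone $K_C\subseteq\NEG$ for every cluster $C$ of $\cH$. At level $J$, let $K_C=\NEG$. At the other levels, $K_C$ consists of those $\mu\in\NEG$ that, for all children $C_i,C_l$ of $C$ with $l\le Pi^4$, have a split at $z_l$ with both parts in $K_{C_i}$. Let $K(\cH)$ be the cone of the root.
\end{definition}

Taking $l=1$ shows that $K_C\subseteq K_{C_i}$.

\begin{claim}\label{claim:cone}
$K(\cH)$ contains every cut semimetric. It is described by a semidefinite program of size $k^{O(1)}$ whose variables include all the splits.
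\end{claim}

\begin{proof}
If $S$ does not separate $z$ from $o$, then $(d_S,0)$ is a split of $d_S$ at $z$. Otherwise $d_S(x,z)+d_S(x,o)=1$, and $(0,d_S)$ is a split. The first assertion follows by induction from level $J$.

Let $s(C)$ be the number of copies of $\NEG$ in the description of $K_C$. Then $s(C)\le1+\sum_i2Pi^4s(C_i)$. By \eqref{eq:rank}, $\sum_ii^4|C_i|^5\le|C|^5$. Induction gives $s(C)\le(3P)^{J-j}|C|^5$ at level $j$, which is $k^{O(1)}$ at the root.
\end{proof}

Let $S^*$ be a sparsest cut. By trying polynomially many powers of two, we may assume that we know $B$ and $R$ with
\[ B/2\le\cutval(S^*)\le B\qquad\text{and}\qquad R\le D\cdot d_{S^*}\le2R. \]
Obtain $D'$ from $D$ by deleting the demands larger than $2R$. None of these is separated by $S^*$.

\begin{sdp}\label{sdp:sc}
Given $\cH$, find a semimetric $d\le1$ on $V$ and $\omega\in[-1,1]^V$ subject to
\begin{gather}
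D'\cdot d\ge R,\qquad N(d+\nabla\omega)\le2B,\label{eq:base}\\
d|_T\in K(\cH).\label{eq:lift}
\end{gather}
\end{sdp}

The feasible $d$ form a compact convex set. By \eqref{eq:relax} and Claim~\ref{claim:cone}, this set contains $d_{S^*}$ for \emph{every} $\cH$.

\subsection{Rounding the SDP solution}

The theorem follows from two embedding statements, proved in Sections~\ref{sec:glue} and~\ref{sec:gap}.

\begin{proposition}\label{prop:round}
Suppose that $\cH$ $2$-fits $d$ and that $d\in K(\cH)$. One can efficiently sample a $1$-Lipschitz map $h:(T,d)\to\R$ such that every $2$-captured pair satisfies $\E|h(x)-h(y)|=\Omega(d(x,y)/\sqrt{\log k\log\log k})$.
\end{proposition}

\begin{proposition}\label{prop:gap}
Suppose that $d\in\NEG$ and $\gamma\ge1/\log k$. One can efficiently sample a $1$-Lipschitz map $h:(T,d)\to\R$ with $\E[D\cdot d_h]=\Omega(D\cdot d/\sqrt{\log k\log(2/\gamma)})$.
\end{proposition}

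Proposition~\ref{prop:round} needs a hierarchy that fits the solution of its own SDP. Algorithm~\ref{alg:sc} finds one. Let $\eta=P^{-4J}/2$, and note that $1/\eta=k^{O(1)}$.

\begin{algorithm}[ht]
\caption{Sparsest cut with general demands}\label{alg:sc}
\begin{enumerate}
\item Let $d_0$ solve SDP~\ref{sdp:sc} without constraint \eqref{eq:lift}.
\item For $t=0,1,\dots$, until $\|d_{t+1}-d_t\|_2\le\eta$:
\begin{enumerate}
\item Sample hierarchies $\cH_t$ for $d_t|_T$ from Lemma~\ref{lem:hier} until the $1$-captured pairs contribute at least $R/8$ to $D'\cdot d_t$.
\item Let $d_{t+1}$ be the solution of SDP~\ref{sdp:sc} for $\cH_t$ that is nearest to $d_t$ in Euclidean norm.
\end{enumerate}
\item Apply Proposition~\ref{prop:round} to the final $\cH_t$ and $d_{t+1}$, and extend $h$ to $V$.
\item Return the set given by Lemma~\ref{lem:line} for $h$ and the vector $\omega$ that accompanies $d_{t+1}$.
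\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pairs with $d_t(x,y)<k^{-3}$ contribute at most $R/k\le R/2$ to $D'\cdot d_t$. By Lemma~\ref{lem:hier} and Markov's inequality, a quarter of the remaining contribution is captured with probability at least $1/9$. So Step 2(a) takes $O(1)$ trials in expectation.

Step 2(b) projects $d_t$ onto a convex set that contains $d_{S^*}$. Hence
\[ \|d_{t+1}-d_{S^*}\|_2^2\le\|d_t-d_{S^*}\|_2^2-\|d_{t+1}-d_t\|_2^2, \]
and the loop ends within $n^2/\eta^2$ rounds. A guess of $B,R$ is abandoned if it needs more rounds or meets an infeasible program.

Every length threshold in the definitions of $1$-fitting and $1$-capturing is at least $\Delta_J/P\ge2\eta$. So the final $\cH_t$ $2$-fits $d_{t+1}$, and the $2$-captured pairs contribute at least $R/16$ to $D'\cdot d_{t+1}$. Proposition~\ref{prop:round} gives $\E[D'\cdot d_h]=\Omega(R/\sqrt{\log k\log\log k})$. Since always $D'\cdot d_h\le k^2R$, the best of polynomially many samples attains half of this expectation with high probability. As $d_h\le d_{t+1}$, Lemma~\ref{lem:line} yields
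\[ \Phi(S)\le\frac{2B}{D'\cdot d_h}=O\big(\sqrt{\log k\log\log k}\big)\,\Phi_G. \]

This proves the theorem when $\gamma<1/\log k$. Otherwise we also minimize $N(d+\nabla\omega)$ over all $\omega$ and all semimetrics $d$ with $d|_T\in\NEG$ and $D\cdot d=1$. The minimum is at most $2\Phi_G$ by \eqref{eq:relax}. We round it in the same way, using Proposition~\ref{prop:gap} and Lemma~\ref{lem:line}.
\end{proof}

\subsection{A line embedding for one window of scales}

The next lemma handles $O(\log\log k)$ consecutive scales. Part (d) is what will let us combine different windows. It says that near each center the embedding is almost a linear combination of a few distance functions.

\begin{lemma}\label{lem:window}
Let $\mu\in\NEG$ and $z_1,\dots,z_m\in T$ with $m\le k$. Let $\cT$ be a set of $L\le\lceil2\log_2P\rceil$ consecutive powers of two, ranging from $\tau_-$ to $\tau_+$. Put
\[ B_i=\{x\in T:\mu(x,z_i)\le\tau_-/\log^3k\},\qquad\alpha_i=c\sqrt{L(L+\log i)}, \]
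where $c$ is a large absolute constant. One can efficiently sample $u:T\to\R$ and $\beta^1,\dots,\beta^m\in\R^m$ with the following properties.
\begin{enumerate}
\item[(a)] $|u|=O(\tau_+\log\log k)$.
\item[(b)] $|u(x)-u(y)|\le(\alpha_i+\alpha_j)\mu(x,y)$ for $x\in B_i$ and $y\in B_j$.
\item[(c)] If $\tau\in\cT$ and $\mu(z_i,z_j)\ge\tau$, then $\E|u(z_i)-u(z_j)|\ge\tau/10$.
\item[(d)] $\|\beta^i\|_1\le\alpha_i$, and $\beta^i_l=0$ for $l>Pi^4$. The function $u-\sum_l\beta^i_l\,\mu(\cdot,z_l)$ is $O(1/\log k)$-Lipschitz on $(B_i,\mu)$.
\end{enumerate}
\end{lemma}

We first set up some notation. Write $\mu(x,y)=\|\vv_x-\vv_y\|^2$. Let $\xi(x)=(\mu(x,z_l))_{l\le m}$ and $\xi^i=\xi(z_i)$. By the triangle inequality, $\|\xi(x)-\xi(y)\|_\infty\le\mu(x,y)$. Let $\nu_l=1/(2l^2)$, so that $\sum_l\nu_l\le1$. For $\theta>0$ and $b,\xi\in\R^m$ define
\[ M_{\theta,b}(\xi)=\log\sum_l\nu_l\,e^{b_l-\theta\xi_l}. \]
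The gradient of $M_{\theta,b}$ is $-\theta p$, where the \emph{Gibbs vector} $p$ is the probability vector proportional to the summands. Its Hessian is $\theta^2$ times the covariance form of $p$. Call a function \emph{$\theta$-regular} if its first and second derivatives, as forms on $\ell_\infty^m$, have norms at most $\theta$ and $\theta^2$ everywhere. Thus $M_{\theta,b}$ is $\theta$-regular.

Sample a standard Gaussian vector $g$, and define
\[ \kappa_\theta=M_{\theta/4,0}-M_{\theta,0},\qquad Y_\theta=\tfrac12\big(M_{\theta,b}-M_{\theta,-b}\big)\quad\text{with }b_l=\sqrt\theta\,\ip{g,\vv_{z_l}}. \]
Both $Y_\theta$ and $\kappa_{\theta/2}$ are $\theta$-regular. The function $\kappa_\theta$ measures local growth. Since $M_{\theta,0}(\xi^i)$ is nonincreasing in $\theta$ and lies in $[\log\nu_i,0]$,
\begin{equation}\label{eq:tele}
0\le\kappa_\theta(\xi^i)\le\log(2i^2)\qquad\text{and}\qquad\sum_{\theta\in2^{\mathbb Z}}\kappa_\theta(\xi^i)\le2\log(2i^2).
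\end{equation}
Where the growth is small, the Lipschitz function $Y_\theta\circ\xi$ is close to a Gaussian projection.

\begin{claim}\label{claim:gauss}
For every $x\in T$, $\ \E\big(Y_\theta(\xi(x))-\sqrt\theta\ip{g,\vv_x}\big)^2\le4\kappa_\theta(\xi(x))$.
\end{claim}

\begin{proof}
Let $a_l=\sqrt\theta(\vv_{z_l}-\vv_x)$ and $W(g)=\log\sum_l\nu_le^{\ip{g,a_l}-\|a_l\|^2}$, and let $p$ be the Gibbs vector of this sum. The quantity being squared equals $(W(g)-W(-g))/2$, so its second moment is at most $\mathrm{Var}\,W$. By Fact~\ref{fact:poincare},
\[ \mathrm{Var}\,W\le\E\Big\|\sum_lp_la_l\Big\|^2\le\E\sum_lp_l\|a_l\|^2. \]
Jensen's inequality gives
\[ \tfrac14\sum_lp_l\|a_l\|^2\le\log\sum_lp_le^{\|a_l\|^2/4}=\log\sum_l\nu_le^{\ip{g,a_l}-\frac34\|a_l\|^2}-W(g). \]
The logarithm is concave and $\E e^{\ip{g,a}}=e^{\|a\|^2/2}$, so the first term on the right has mean at most $M_{\theta/4,0}(\xi(x))$. Since $W$ is convex, $\E W(g)\ge W(0)=M_{\theta,0}(\xi(x))$.
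\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Let $\epsilon=1/400$, and let $Q=O(\log k)$ be the least power of two with $\epsilon Q\ge\log(2k^2)$. Fix a $C^2$ function $\chi:\R\to[0,1]$ that is $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$. For $\tau\in\cT$ and $q\in\{1,2,4,\dots,Q\}$, put $\theta=q/\tau$ and
\[ \Psi_{\tau,q}=\tau\cdot\chi\Big(\frac{\kappa_{\theta/2}}{\epsilon q}\Big)\cdot\cos\Big(\frac{Y_\theta}{\sqrt q}+\varphi_{\tau,q}\Big). \]
The factor $\chi(\cdot)$ is replaced by $1$ when $q=1$. The phases $\varphi_{\tau,q}$ are independent and uniform in $[0,2\pi]$. Let $\Psi=\sum_{\tau,q}\Psi_{\tau,q}$.

By the chain rule, the gradient of $\Psi_{\tau,q}$ is a combination of the Gibbs vectors of $M_{\theta,b}$, $M_{\theta,-b}$, $M_{\theta/2,0}$ and $M_{\theta/8,0}$, with coefficients $O(\tau\theta/\sqrt q)=O(\sqrt q)$. In particular $\Psi_{\tau,q}$ is $O(\sqrt q)$-Lipschitz on $\ell_\infty^m$. By regularity, its second derivative has norm $O(\tau\theta^2/\sqrt q)=O(q^{3/2}/\tau)$. So the second derivative of $\Psi$ has norm $O(Q^{3/2}/\tau_-)$.

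Call $g$ \emph{bad} if, for some $i,\tau,q$, one of these four Gibbs vectors at $\xi^i$ has mass more than $1/\log^2k$ on the indices $l>Pi^4$. Each of the vectors satisfies $\E p_l\le\nu_l/\nu_i$. To see this, bound the normalizing sum from below by its $i$th term and use $\E e^{\pm\ip{g,a}-\|a\|^2}\le1$. The expected mass on $l>Pi^4$ is thus at most $1/(Pi^2)$. By Markov's inequality and a union bound, $g$ is bad with probability $O(L\log Q\cdot\log^2k/P)=o(1)$.

If $g$ is bad, set $u=0$ and all $\beta^i=0$; then (a), (b) and (d) are trivial. Otherwise set $u=\Psi\circ\xi$, and let $\beta^i$ be the gradient of $\Psi$ at $\xi^i$ with the coordinates $l>Pi^4$ set to zero. Part (a) is immediate.

\emph{Part (b).} Call $(\tau,q)$ \emph{active} at $i$ if $q=1$ or $\kappa_{\theta/2}(\xi^i)\ge\epsilon q/8$. Let $X_i\supseteq\xi(B_i)$ be the $\ell_\infty$-ball of radius $\tau_-/\log^3k$ around $\xi^i$. If $(\tau,q)$ is not active at $i$, then $\kappa_{\theta/2}\le\epsilon q/8+q/\log^3k<\epsilon q/4$ on $X_i$, so $\Psi_{\tau,q}$ vanishes on $X_i$.

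For a fixed $\theta$, the active values $q>1$ are distinct powers of two, and their sum is at most $16\kappa_{\theta/2}(\xi^i)/\epsilon$. By \eqref{eq:tele}, the sum of $q$ over all active pairs is $O(L+\log i)$. For a fixed $\tau$, the sum of $\sqrt q$ over the active $q$ is at most four times its largest term. The Cauchy--Schwarz inequality over the $L$ values of $\tau$ now gives
\[ \sum_{(\tau,q)\text{ active at }i}\sqrt q=O\big(\sqrt{L(L+\log i)}\big). \]
So, for $c$ large enough, the Lipschitz constants of the terms active at $i$ sum to at most $\alpha_i$. Only terms active at $i$ or at $j$ contribute to $u(x)-u(y)$, which proves (b).

\emph{Part (d).} The same bound gives $\|\beta^i\|_1\le\alpha_i$. Since $g$ is not bad, the discarded coordinates have $\ell_1$-norm $O(\alpha_i/\log^2k)$. On the convex set $X_i$, the gradient of $\Psi(\xi)-\ip{\beta^i,\xi}$ therefore has $\ell_1$-norm
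\[ O\big(\alpha_i/\log^2k+Q^{3/2}/\log^3k\big)=O(1/\log k). \]

\emph{Part (c).} Let $q\ge1$ be the least power of two such that $\kappa_{q/\tau}\le\epsilon q$ at both $\xi^i$ and $\xi^j$. By \eqref{eq:tele}, $q\le Q$. If $q>1$, minimality gives $\kappa_{\theta/2}>\epsilon q/2$ at one of the two points. So in every case the cutoff factor of $\Psi_{\tau,q}$ equals $1$ at one of them, say $\xi^i$. Let $s$ be its value at $\xi^j$, and let $\Theta=(Y_\theta(\xi^i)-Y_\theta(\xi^j))/\sqrt q$. Given $g$,
\[ \Psi_{\tau,q}(\xi^i)-\Psi_{\tau,q}(\xi^j)=\tau\big(\cos(\Theta+\varphi)-s\cos\varphi\big) \]
for a uniform phase $\varphi$. This is a sinusoid in $\varphi$ of amplitude at least $\tau|\sin\Theta|$. Given $g$, the other terms of $\Psi$ are independent of it and have mean zero. Hence
\[ \E|u(z_i)-u(z_j)|\ge\tfrac2\pi\,\tau\,\big(\E|\sin\Theta|-\Pr[g\text{ is bad}]\big). \]
The variable $\Theta_0=\ip{g,\vv_{z_i}-\vv_{z_j}}/\sqrt\tau$ is a centered Gaussian of variance at least $1$. Thus $\E|\sin\Theta_0|\ge\E\sin^2\Theta_0\ge(1-e^{-2})/2>0.43$. By Claim~\ref{claim:gauss}, $\E|\Theta-\Theta_0|\le4\sqrt\epsilon=0.2$. So $\E|\sin\Theta|\ge0.23$, and (c) follows.
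\end{proof}

\subsection{Combining the windows}\label{sec:glue}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Let $L=\lceil2\log_2P\rceil$. For $j<J$, let $\cT_j$ be the $L$ consecutive powers of two that start in $(\Delta_j/(16P^3),\Delta_j/(8P^3)]$. The largest of them lies in $[\Delta_j/(32P),\Delta_j/(8P)]$. Put
\[ \Lambda=2c\sqrt{L(JL+\log k)}=O\big(\sqrt{\log k\log\log k}\big). \]
If $i_1,i_2,\dots$ are the child numbers along a path from the root, then $\prod_ji_j\le k$ by \eqref{eq:rank}. Therefore
\begin{equation}\label{eq:var}
\sum_j\alpha_{i_j}^2\le\Lambda^2/4.
\end{equation}

\emph{Construction.} We process the clusters from the root down. Each cluster $C$ receives a list of \emph{pieces} $(\mu,A)$, where $\mu\in\NEG$, the \emph{slope} $A$ is a real number, and the $\mu$'s sum to $d$. A piece is \emph{live} if $|A|\le\Lambda$ and \emph{stopped} otherwise. Every live piece will satisfy $\mu\in K_C$. The root receives the single piece $(d,0)$.

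Let $C$ be at level $j<J$, and let $d_C\le d$ be the sum of its live $\mu$'s. Apply Lemma~\ref{lem:window} to $d_C$, the centers of the children of $C$, and $\cT_j$. Call the output $u_C$ and $\beta^1,\beta^2,\dots$. Each child has diameter at most $2\Delta_{j+1}\le32\tau_-/P$, so $C_i\subseteq B_i$. Then sample an independent uniform sign $\sigma_C$.

The child $C_i$ inherits the stopped pieces unchanged. If $\beta^i=0$, it inherits the live pieces unchanged too. Otherwise each live piece $(\mu,A)$ is replaced by the pieces
\begin{equation}\label{eq:update}
\Big(\frac{|\beta^i_l|}{\|\beta^i\|_1}\,\mu^{l,\pm},\ \ A\pm\sigma_C\,\mathrm{sgn}(\beta^i_l)\,\|\beta^i\|_1\Big)\qquad\text{for all $l$ with }\beta^i_l\ne0\text{ and both signs}.
\end{equation}
Here $\mu=\mu^{l,+}+\mu^{l,-}$ is a split at $z_l$ with both parts in $K_{C_i}$. It exists because $l\le Pi^4$. The pieces on a list are multiples of distinct matrix variables of the program in Claim~\ref{claim:cone}. So the lists have polynomial size, and the splits can be read from a solution of that program. Finally, for $x\in U$ let
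\[ h(x)=\sum_{C\ni x}\sigma_Cu_C(x), \]
where the sum is over levels $0,\dots,J-1$. We show that $h$ is $O(\Lambda)$-Lipschitz and that $\E|h(x)-h(y)|=\Omega(d(x,y))$ for captured pairs. Rescaling $h$ and extending it to $T$ then finishes the proof.

\emph{An invariant.} Let $h_C$ be the part of $h$ that comes from the strict ancestors of $C$. We claim that on a level-$j$ cluster $C$,
\begin{equation}\label{eq:inv}
h_C-\sum_{(\mu,A)}A\,\mu(\cdot,o)\quad\text{is $O(j/\log k)$-Lipschitz with respect to }d,
\end{equation}
where the sum is over the pieces of $C$. This is trivial at the root. In passing from $C$ to $C_i$, the first term grows by $\sigma_Cu_C$. By \eqref{eq:update} and \eqref{eq:split}, the sum grows by
\[ \sigma_C\sum_{\mu\text{ live}}\sum_l\beta^i_l\big(\mu^{l,+}(\cdot,o)-\mu^{l,-}(\cdot,o)\big)=\sigma_C\sum_l\beta^i_l\,d_C(\cdot,z_l)+\text{constant}. \]
By Lemma~\ref{lem:window}(d), the difference of the two increments is $O(1/\log k)$-Lipschitz on $C_i$. This proves \eqref{eq:inv}.

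\emph{Upper bound.} Only live pieces change, and by \eqref{eq:var} a slope changes by at most $\Lambda/2$ in one step. So all slopes satisfy $|A|\le3\Lambda/2$. Let $x,y\in U$, and let $C$, at level $j$, be the deepest cluster that contains both. Each $\mu$ obeys the triangle inequality and $j=O(\log k)$, so \eqref{eq:inv} gives
\[ |h_C(x)-h_C(y)|\le\tfrac32\Lambda\sum_{(\mu,A)}\mu(x,y)+O(d(x,y))=O(\Lambda)\,d(x,y). \]
If $j=J$, there is nothing more to bound. Otherwise $|u_C(x)-u_C(y)|\le\Lambda d(x,y)$ by Lemma~\ref{lem:window}(b). By Lemma~\ref{lem:window}(a), the levels after $j$ contribute at most
\begin{equation}\label{eq:deep}
O(\Delta_{j+1}\log\log k/P)
\end{equation}
in absolute value at any point. This is $O(\Lambda)\,d(x,y)$, because $x$ and $y$ lie in different children and so $d(x,y)\ge\Delta_{j+1}/(2P)$.

\emph{Lower bound.} Let $x,y$ be $2$-captured in the level-$j$ cluster $C$, and let $\ell=d(x,y)$. Follow the potential $\sum_{(\mu,A)}A^2\mu(x,y)$ from the root to $C$. It starts at $0$. Averaged over the sign, the update \eqref{eq:update} raises it by at most $\|\beta^i\|_1^2\,\ell\le\alpha_i^2\ell$. By \eqref{eq:var}, its expectation at $C$ is at most $\Lambda^2\ell/4$. The stopped pieces therefore carry at most $\ell/4$ of the distance $d(x,y)$ in expectation. With probability at least $1/2$, then, $d_C(x,y)\ge\ell/2$.

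Let $z,z'$ be the centers of the children that contain $x,y$. They are within distance $2\Delta_{j+1}\le4\ell/P$ of $x$ and $y$. So on the above event $d_C(z,z')\ge\ell/4$. Some $\tau\in\cT_j$ lies in $[\ell/64,\ell/4]$, and parts (c) and (b) of Lemma~\ref{lem:window} give
\[ \E|u_C(x)-u_C(y)|\ge\frac12\cdot\frac{\ell}{640}-\frac{8\Lambda\ell}{P}=\Big(\frac1{1280}-o(1)\Big)\ell. \]
The sign $\sigma_C$ is independent of $h_C$ and $u_C$, and $\E|a+\sigma_Cb|\ge|b|$ for all reals $a,b$. So the same lower bound holds for $h_C+\sigma_Cu_C$. By \eqref{eq:deep}, the later levels change the difference by $o(\ell)$.
\end{proof}

\subsection{Demand graphs with a spectral gap}\label{sec:gap}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Write $d(x,y)=\|\vv_x-\vv_y\|^2$. Let $w_x=\sum_yD_{xy}$, and let $\bar\vv$ be the $w$-weighted mean of the vectors. By the definition of $\gamma$, $D\cdot d\ge\gamma\sum_xw_x\|\vv_x-\bar\vv\|^2$. If $z$ is drawn proportionally to $w$, the mean of $\sum_xw_xd(x,z)$ is $2\sum_xw_x\|\vv_x-\bar\vv\|^2$. So we can choose $z\in T$ such that $|x|:=d(x,z)$ satisfies $\sum_xw_x|x|\le2(D\cdot d)/\gamma$. Call a pair \emph{long} if $d(x,y)>\frac\gamma4(|x|+|y|)$. The long pairs contribute at least half of $D\cdot d$.

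For $a\in\mathbb Z$, let $u_a$ be given by Lemma~\ref{lem:window} for $d$, with all terminals as centers and with the powers of two in $[\gamma2^{a-3},2^a]$ as scales. Here $L=O(\log(2/\gamma))$. Let $\zeta_a$ be $1$ on $[2^{a-1},2^{a+1}]$, zero outside $(2^{a-2},2^{a+2})$, and linear in between. With independent uniform signs, put
\[ h(x)=\sigma|x|+\sum_a\sigma_a\,\zeta_a(|x|)\,u_a(x). \]
At each terminal at most four terms of the sum are nonzero. By Lemma~\ref{lem:window}(a,b), each term is Lipschitz with constant $O(\alpha_k+\log\log k)=O(\sqrt{L\log k})$, and hence so is $h$.

Consider a long pair with $|y|\le|x|\in[2^a,2^{a+1})$. If $|y|\le|x|/2$, then $|x|-|y|\ge d(x,y)/3$. Otherwise $\zeta_a(|x|)=\zeta_a(|y|)=1$ and $\gamma2^{a-2}\le d(x,y)\le2^{a+2}$. In that case Lemma~\ref{lem:window}(c) gives $\E|u_a(x)-u_a(y)|=\Omega(d(x,y))$. In both cases the random signs give $\E|h(x)-h(y)|=\Omega(d(x,y))$. It remains to rescale $h$.
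\end{proof}

\section{Directed Conductance and Cheeger's Inequality}\label{sec:cond}

\thmcond*

\subsection{SDP Relaxation}

\begin{sdp}\label{sdp:cond}
The variables are vectors $(\vv_v)_{v\in V}$ and a potential $\omega\in\R^V$. For an arc $e=(u,v)$ write $\ell_e=\|\vv_u-\vv_v\|^2$. Define
\[ \lambda_G=\min N(\ell+\nabla\omega)\qquad\text{subject to}\qquad\sum_v\deg_v\vv_v=0,\quad\sum_v\deg_v\|\vv_v\|^2=1. \]
\end{sdp}

\begin{claim}\label{claim:easy}
$\lambda_G\le4\phi_G$.
\end{claim}

\begin{proof}
Let $S$ be optimal with $p=\vol(S)/\vol(V)\le1/2$, and let $s=(1-p)\vol(S)$. The scalars $\vv_v=(\one_S(v)-p)/\sqrt s$ are feasible and give $\ell=d_S/s$. By \eqref{eq:relax}, $\lambda_G\le2\,\cutval(S)/s\le4\phi_G$.
\end{proof}

\subsection{Rounding the SDP solution}

The analysis in \cite{LTW23} first turns the vectors into a one-dimensional solution of the same quadratic program, and this is where the extra logarithm is lost. We skip that step. We keep the potential $\omega$ of the vector solution, and compare the final line embedding directly with $\ell$.

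\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Take an optimal solution of SDP~\ref{sdp:cond} and a standard Gaussian vector $g$. Put $x_v=\ip{g,\vv_v}$ and $h_v=t\,x_v|x_v|$, where $t>0$ is chosen below. The algorithm applies Lemma~\ref{lem:line} to $h$ and $\omega$.

\emph{Denominator.} For all reals $a,b$ we have $\big|a|a|-b|b|\big|\ge(a-b)^2/2$. Since $\sum_v\deg_vx_v=0$,
\[ \dev(h)\ge\frac t2\min_b\sum_v\deg_v(x_v-b)^2=\frac t2X,\qquad\text{where }X=\sum_v\deg_vx_v^2. \]
Moreover $\E X=1$ and $\E X^2\le3$.

\emph{Numerator.} For $e=(u,v)$ write $x_u-x_v=\sqrt{\ell_e}\,g_e$, where $g_e$ is a standard Gaussian (take $g_e=0$ if $\ell_e=0$). By the AM--GM inequality,
\[ |h_u-h_v|\le2t\sqrt{\ell_e}\,|g_e|\max\{|x_u|,|x_v|\}\le\ell_e+t^2g_e^2x_u^2+t^2g_e^2x_v^2. \]
Charge the second term to the tail $u$ and the third term to the head $v$. Since $N$ is monotone and subadditive,
\[ N(d_h+\nabla\omega)\le\lambda_G+t^2Z,\qquad\text{where }Z=\sum_vx_v^2\Big(\hat\rho_v^+\big((g_e^2)_e\big)+\hat\rho_v^-\big((g_e^2)_e\big)\Big). \]
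If a summand $\rho$ of $\rho_v^\pm$ depends on a set $F$ of at most $r$ arcs, then $\hat\rho((g_e^2)_e)\le\rho(F)\max_{e\in F}g_e^2$. By Cauchy--Schwarz and the Gaussian tail bound,
\[ \E\Big[x_v^2\max_{e\in F}g_e^2\Big]\le\sqrt3\,\|\vv_v\|^2\Big(\E\max_{e\in F}g_e^4\Big)^{1/2}\le c_r\|\vv_v\|^2, \]
with $c_1=3$ and $c_r=O(\log(2r))$. Summing over the summands and the vertices gives $\E Z\le c_r$.

By Lemma~\ref{lem:line}, $\phi_G\cdot tX/2\le\lambda_G+t^2Z$ for every $g$. Taking expectations and optimizing over $t$ gives
\begin{equation}\label{eq:cheeger}
\phi_G\le4\sqrt{c_r\lambda_G}.
\end{equation}
The algorithm uses $t=\sqrt{\lambda_G/c_r}$, and tries every $r\le|E|$ if the width is not known. The Paley--Zygmund inequality gives $\Pr[X\ge1/2]\ge1/12$, and Markov's inequality gives $\Pr[Z>24c_r]\le1/24$. So with probability at least $1/24$ the set found has conductance $O(\sqrt{c_r\lambda_G})$. Claim~\ref{claim:easy} completes the proof.
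\end{proof}

\subsection{Edge and Vertex Expansion in Directed Graphs}

We recall the quantities of \cite{LTW23}. For a circulation $A\ge0$ and positive vertex weights $w$, let $\lambda_2(A,w)$ be the minimum of $\frac12\ip{A,\ell}$ over vectors with $\sum_vw_v\vv_v=0$ and $\sum_vw_v\|\vv_v\|^2=1$.
\begin{itemize}
\item In a capacitated digraph, let $w$ be the total weighted degree. Then $\vec\lambda_2^{e*}$ is the maximum of $\lambda_2(A,w)$ over the circulations that respect the capacities, and $\vec\phi$ is the directed conductance with volumes $w$.
\item In a digraph with vertex weights $w$ and a loop at every vertex, $\vec\lambda_2^{v*}$ is the maximum over the circulations that send $w_v$ units through each $v$. The directed vertex expansion $\vec\psi\le1$ is the minimum over $S$ of the weight of the out-neighbors of $S$ outside $S$, divided by $\min\{w(S),w(V\setminus S)\}$.
\end{itemize}
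With $r$ the maximum degree, \cite{LTW23} proves $\vec\phi^{\,2}=O(\vec\lambda_2^{e*}\log(1/\vec\phi))$ and $\vec\psi^{\,2}=O(\vec\lambda_2^{v*}\log(r/\vec\psi))$.

\begin{corollary}\label{cor:ltw}
$\vec\phi^{\,2}\le96\,\vec\lambda_2^{e*}$ and $\vec\psi^{\,2}=O(\vec\lambda_2^{v*}\log(2r))$.
\end{corollary}

\begin{proof}
By \eqref{eq:dual} and LP duality, $\min_\omega N(\ell+\nabla\omega)$ is the maximum of $\ip{A,\ell}$ over the feasible circulations $A$. The minimax theorem, applied to Gram matrices and circulations, gives $\lambda_G=2\max_A\lambda_2(A,\deg)$.

For arc capacities, let $\rho_v^\pm(F)$ be the capacity of $F$. Then $\phi_G=\vec\phi$, $\lambda_G=2\vec\lambda_2^{e*}$, and the width is $1$. Now apply \eqref{eq:cheeger}.

For vertex weights, let $\rho_v^\pm(F)=w_v$ for all $F\ne\emptyset$. Then $\deg=2w$, and $\lambda_G=\vec\lambda_2^{v*}$ because the loops absorb unused capacity. It remains to show that $\vec\psi\le4\phi_G$, and we may assume $\phi_G\le1/4$. There is a set $S$ whose outgoing arcs are covered by a vertex set $W$ of weight at most $2\phi_Gm$, where $m=\min\{w(S),w(V\setminus S)\}$. All out-neighbors of $S\setminus W$ outside this set lie in $W$. Both $S\setminus W$ and its complement have weight at least $m/2$, so $\vec\psi\le4\phi_G$.
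\end{proof}

The dependence on $r$ in the second bound is necessary, already for undirected graphs \cite{KLT22}.

\section{Undirected Networks and Polymatroidal Hypergraphs}\label{sec:h}

An undirected polymatroidal network has a single function $\rho_v$ on the edges at each vertex, and each cut edge is charged to one of its ends. Vertex capacities are a special case. The sparsest cut problem of \cite{CKRV15} asks for an edge set $F$ that minimizes $\cut(F)$ divided by the demand that $F$ disconnects.

A polymatroidal hypergraph \cite{COT23} has normalized monotone submodular functions $f_e^-,f_e^+$ on each hyperedge $e$. A vertex set $S$ costs $\sum_e\min\{f_e^-(e\cap S),f_e^+(e\setminus S)\}$. Ordinary and directed hypergraphs are special cases.

\begin{corollary}
In both models, sparsest cut with arbitrary pairwise demands can be approximated within the ratio of Theorem~\ref{thm:main}. The ratio does not depend on the degrees or on the rank.
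\end{corollary}

\begin{proof}
We use the reductions of \cite{CL24}. In an undirected network, replace each edge by two opposite arcs and let $\rho_v^\pm$ be copies of $\rho_v$. Then $\cutval(S)$ is the cost of $\delta(S)$. For any edge set $F$, a uniformly random union $S$ of components of $G-F$ has $\delta(S)\subseteq F$, and in expectation it separates half of the disconnected demand. So restricting to bipartitions loses a factor of at most $2$.

For a hypergraph, add a node for each hyperedge $e$, with arcs $(v,e)$ and $(e,v)$ for all $v\in e$, and set $\rho_e^\pm=f_e^\pm$. Give the original vertices capacities so large that no arc is charged to them. Given a set $S$ of original vertices, the arcs that leave the side of $S$ and touch $e$ cost $f_e^+(e\setminus S)$ if $e$ is placed with $S$, and $f_e^-(e\cap S)$ otherwise. The best placement therefore gives exactly the hypergraph cost. Neither reduction changes the demand graph.
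\end{proof}

\appendix
\section{Other Proofs}

\subsection{Proof of Lemma~\ref{lem:line}}\label{app:line}

\begin{proof}
Both $f\mapsto D\cdot d_f$ and $f\mapsto\dev(f)$ are seminorms. Fix either one. Since $2h=(\omega+h)-(\omega-h)$, one of $f=\omega\pm h$ has seminorm at least that of $h$. Also $\nabla f\le d_h+\nabla\omega$.

Let $a,b$ attain $N(d_h+\nabla\omega)$, and let $S_t=\{v:f_v>t\}$. An arc $e=(u,v)$ leaving $S_t$ has $(f_u-t)+(t-f_v)\le a_e+b_e$. Charge it to $u$ if $a_e\ge f_u-t$. Otherwise $b_e\ge t-f_v$, and we charge it to $v$. By monotonicity,
\[ \cutval(S_t)\le\sum_{u:f_u>t}\rho_u^+\big(\{e\in\delta^+(u):a_e\ge f_u-t\}\big)+\sum_{v:f_v\le t}\rho_v^-\big(\{e\in\delta^-(v):b_e\ge t-f_v\}\big). \]
Integrating over $t$ gives $\int\cutval(S_t)\,dt\le N(d_h+\nabla\omega)$. On the other hand,
\[ \int D\cdot d_{S_t}\,dt=D\cdot d_f\qquad\text{and}\qquad\int\min\{\vol(S_t),\vol(V\setminus S_t)\}\,dt=\dev(f). \]
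The second identity follows by splitting the integral at a weighted median of $f$. Some threshold therefore achieves the stated ratio.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:l1}}\label{app:l1}

\thmlone*

\begin{proof}
Write the metric $d$ as a nonnegative combination of cut semimetrics, and fix a scale $s$. Delete every cut that separates some pair at distance at most $sk^{-6}$. The deleted cuts have total weight at most $sk^{-4}$. So the remaining semimetric $d'$ satisfies $d-sk^{-4}\le d'\le d$.

Take a Poisson sample of the remaining cuts, with intensities equal to their weights divided by $s$, and form the symmetric difference of the sample. It separates a pair with probability $\tilde d=(1-e^{-2d'/s})/2$. Thus $\tilde d$ is a combination of cuts, and by Claim~\ref{claim:cone} it lies in $K(\cH)$ for every $\cH$. We have $\tilde d\le\min\{1,d'/s\}$. For pairs with $sk^{-2}\le d\le s$ we also have $\tilde d\ge d/(6s)\ge k^{-3}$.

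Apply Lemma~\ref{lem:hier} and Proposition~\ref{prop:round} to $\tilde d$, and multiply the resulting map by $s$. This gives a random $h_s:T\to\R$ such that:
\begin{itemize}
\item $|h_s(x)-h_s(y)|\le\min\{s,d(x,y)\}$, and $h_s(x)=h_s(y)$ if $d(x,y)\le sk^{-6}$;
\item $\E|h_s(x)-h_s(y)|=\Omega(d(x,y)/\sqrt{\log k\log\log k})$ if $sk^{-2}\le d(x,y)\le s$.
\end{itemize}
Let $h=\sum_s\sigma_sh_s$ with independent uniform signs, where $s$ ranges over the integer powers of $k^2$ for which $[sk^{-2},s]$ contains a distance. Consider a pair at distance $\ell$. The scales $s\le\ell$ contribute at most $2\ell$ in total. There are at most three scales in $(\ell,k^6\ell)$, each contributing at most $\ell$, and larger scales contribute nothing. Hence $h/5$ is $1$-Lipschitz. The random signs preserve the lower bound from the scale that contains $\ell$.
\end{proof}

\end{document}
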